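\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OkP}{\textup{\textsc{Outer $k$-Planarity}}}
\newcommand{\NetSat}{\textup{\textsc{Network Satisfiability}}}
\newcommand{\XALP}{\textsf{XALP}}
\newcommand{\XNLP}{\textsf{XNLP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\textbf{Problem:}&#1\\ \textbf{Input:}&#2\\ \textbf{Question:}&#3
\end{tabular}}\end{center}}

\title{The Exponent of Recognizing Outer $k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{outer $k$-planar} if its vertices can be put on a circle so that no edge, drawn as a chord, is crossed more than $k$ times. Kobayashi, Okada, and Wolff [SoCG 2025] recognized these graphs in time $2^{O(k\log k)}n^{3k+O(1)}$. They proved that the problem is \XNLP-hard and conjectured that it is \XALP-complete.

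We lower the exponent of $n$ to $(\omega+\eps)k/2+4$, where $\omega$ is the exponent of matrix multiplication. This is less than $1.19k+4$, and less than $1.13k+4$ with the recent bound $\omega\le 9/4$. We then characterize the best possible coefficient of $k$, without any complexity assumption. It equals the best constant $\beta$ in a running time of the form $2^{\beta w}$ for Boolean constraint networks of carving width~$w$. Moreover, the exponent is at least $k-O(1)$ for every $k$, unless CNF-SAT with $\nu$ variables and unbounded clause length can be solved in time $(2-\eps)^\nu$, up to a polynomial factor. Finally, we prove the \XALP-completeness conjecture.
\end{abstract}

\section{Introduction}

A common way to keep a drawing of a non-planar graph legible is to limit the number of crossings on each edge. For unrestricted drawings, it is already NP-hard to decide whether one crossing per edge suffices~\cite{GB}. The situation is better if the vertices must lie on a circle. Graphs that have such a drawing with at most $k$ crossings per edge are called \emph{outer $k$-planar}.

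\defproblem{\OkP}{An $n$-vertex graph $G$ and an integer $k\ge 1$.}{Is $G$ outer $k$-planar?}

The case $k=1$ takes linear time~\cite{Auer,Hong}. Chaplick et al.~\cite{Chaplick} gave a quasi-polynomial algorithm for each fixed~$k$. Using a triangulation lemma of Firman et al.~\cite{Firman}, Kobayashi, Okada, and Wolff~\cite{KOW} obtained the running time $2^{O(k\log k)}n^{3k+O(1)}$, which is, to our knowledge, the best bound so far. They also proved \XNLP-hardness and conjectured \XALP-completeness. Their reduction turns bandwidth~$b$ into $k=\Theta(b^4)$, so it does not tell whether the exponent has to be linear in~$k$. Ren and Bodlaender~\cite{RB} have since classified many other problems on outer $k$-planar graphs.

\paragraph{Parameterized and fine-grained complexity.}
A parameterized problem is in \XALP\ if an alternating Turing machine solves it in space $f(k)\log n$ with a computation tree of size $f(k)n^{O(1)}$~\cite{XALP}. Here and below, $f$ stands for some computable function. Hardness refers to parameterized reductions that use space $O(f(k)+\log n)$. The class \XALP\ contains \XNLP.

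Lower bounds on exponents have usually been derived from the Exponential Time Hypothesis or its strong version, both of which are refuted by recent preprints~\cite{ETH1,ETH2}. We therefore aim at an equivalence with a basic problem, in the spirit of Lampis's work on pathwidth~\cite{Lampis}.

A \emph{network} is a loopless multigraph of maximum degree~$3$ whose edges are Boolean variables and whose vertices carry constraints on their incident edges. A \emph{carving decomposition}~\cite{ST} is a rooted binary tree whose leaves are the vertices of the network. For a tree node $x$, let $\partial_x$ be the set of edges with exactly one end below~$x$. The \emph{width} is $\max_x|\partial_x|$.

\defproblem{\NetSat}{A network $\mathcal N$ and a carving decomposition of width $w$.}{Is there an assignment that satisfies all constraints?}

In other words, we ask whether a network of $0/1$ tensors has a non-zero value, given a contraction order in which no intermediate tensor has more than $2^w$ entries. Let $\beta$ be the infimum of all $b\ge0$ such that this problem can be solved in time $2^{bw}|\mathcal N|^{O(1)}$. Dorn's method~\cite{Dorn} of combining dynamic programming with fast matrix multiplication gives $\beta\le\omega/2$. We have $\omega<2.372$~\cite{Alman}, and recent preprints prove $\omega\le9/4$~\cite{Omega,Li}.

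\paragraph{Our contribution.}
Let $\alpha_k$ be the infimum of all $\alpha\ge1$ such that outer $k$-planar graphs can be recognized in time $O(n^\alpha)$. We prove the following.
\begin{itemize}
\item \OkP\ can be solved in time $2^{O(k\log k)}n^{(\omega+\eps)k/2+4}$; see Section~\ref{sec:alg}. Hence $\alpha_k\le\omega k/2+4$.
\item Unconditionally, $\beta k-O(1)\le\alpha_k\le(\beta+o(1))k$; see Sections~\ref{sec:tonet} and~\ref{sec:exp}. Thus our coefficient $\omega/2$ can be improved if and only if Dorn's bound for networks can be improved.
\item If, for every $\eps>0$, satisfiability of CNF formulas $\varphi$ with $\nu$ variables and unbounded clause length cannot be decided in time $(2-\eps)^\nu|\varphi|^{O(1)}$, then $\alpha_k\ge k-O(1)$; see Section~\ref{sec:exp}. We call this assumption the \emph{CNF hypothesis}. The refutations mentioned above are not known to affect it~\cite{Kundu}.
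\item \OkP\ is \XALP-complete; see Section~\ref{sec:xalp}.
\end{itemize}
We do not determine the numerical value of $\beta$. Under the CNF hypothesis it lies between $1$ and $\omega/2$. Section~\ref{sec:open} lists this and other open problems.

\section{Preliminaries}

We write $[\ell]=\{1,\dots,\ell\}$, and logarithms are binary. A \emph{drawing} is a cyclic order of the vertices, which we often cut open to a linear order. Two vertex pairs \emph{cross} if their four vertices are distinct and alternate. In a linear order, an edge \emph{passes over} the vertices strictly between its ends. If two vertices lie on different sides of an edge $e$, then every path that joins them and avoids the ends of $e$ has an edge crossing~$e$. An \emph{arc} is an edge oriented from its \emph{tail} to its \emph{head}.

\begin{lemma}\label{lem:known}
Let $k\ge1$, and let $G$ have $n\ge3$ vertices.
\begin{enumerate}
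\item[(a)] $G$ is outer $k$-planar if and only if all its biconnected components are~\cite{KOW}.
\item[(b)] If $G$ is outer $k$-planar, then it has at most $5\sqrt k\,n$ edges~\cite{PT}, and any two vertices are joined by at most $2k+3$ internally disjoint paths~\cite{KOW}.
\item[(c)] For every outer $k$-planar drawing $(v_1,\dots,v_n)$ of $G$, the polygon $v_1\dots v_n$ has a triangulation in which every diagonal crosses at most $k$ edges of~$G$~\cite[Lemma~6]{Firman}.
\end{enumerate}
\end{lemma}

Part~(c) is stated in~\cite{Firman} for maximal graphs, but maximality is not needed; see~\cite{KOW} and~\cite[Lemma~1]{RB}.

A \emph{stack program} works on $s$ one-bit \emph{cells} and a stack of bits. It is a sequence of instructions, without jumps, of four kinds: \emph{guess} a new value for a cell; \emph{assert} that at most three given cells satisfy a given relation; \emph{push} the value of a cell; and \emph{pop} into a cell. Pushes and pops must be matched like parentheses. The program is \emph{satisfiable} if the initial cell values and the guesses can be chosen so that all assertions hold. A guess followed by an assertion evaluates a Boolean gate. Hence $O(1)$ spare cells suffice to copy or permute values and to evaluate a clause of any length.

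\section{Recognizing Outer $k$-Planar Graphs -- Upper Bounds}

By Lemma~\ref{lem:known}, we may assume that $G=(V,E)$ is biconnected, has $n\ge3$ vertices, and has $\mu\le10\sqrt k\,n$ arcs. We number the vertices. For a set $S$ of two or three vertices, the \emph{representatives} of $G-S$ are the smallest vertices of its components. Every component has at least two neighbors in~$S$. By Lemma~\ref{lem:known}(b), we can therefore reject $G$ if some $G-S$ has more than $6k+9$ representatives.

\subsection{A Faster XP-Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For every fixed $\eps>0$, \OkP\ can be solved in time $2^{O(k\log k)}n^{(\omega+\eps)k/2+4}$.
\end{theorem}

Like the algorithm of~\cite{KOW}, ours builds a drawing triangle by triangle. We show that the three subproblems at a triangle interact only through the edges that they share in pairs. This makes Dorn's method~\cite{Dorn} applicable.

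A \emph{state} $\sigma$ consists of an ordered pair $(u,v)$ of distinct vertices, a partition $(R,L)$ of $V\setminus\{u,v\}$, a \emph{list} $a_1,\dots,a_\ell$ of all arcs from $R$ to $L$, where $\ell\le k$, and a function $\chi\colon[\ell]\to\{0,\dots,k\}$. (Parts of a partition may be empty.) The \emph{inner edges} of $\sigma$ are the edges of $G[R\cup\{u,v\}]$. A \emph{realization} of $\sigma$ is a linear order of $R\cup\{u,v\}$ from $u$ to $v$ such that
\begin{enumerate}
\item[(P1)] the tails of $a_1,\dots,a_\ell$ are non-decreasing;
\item[(P2)] exactly $\chi(i)$ inner edges pass over the tail of $a_i$, for each $i$; and
\item[(P3)] after appending $L$ to the order, every inner edge has at most $k$ crossings.
\end{enumerate}
The order of $L$ does not matter in (P3). We call $\sigma$ \emph{full} if $L=\emptyset$.

The \emph{code} of $\sigma$ consists of $(u,v)$, the list, $\chi$, and a bit vector that tells which representatives of $G-\{u,v\}$ lie in~$R$. The code determines $R$: after deleting $u$, $v$, and the listed edges, $R$ is the set of vertices reachable from these representatives and from the tails. So there are $2^{O(k\log k)}\mu^k$ states for each pair $(u,v)$.

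Let $S=(u,w,v)$ consist of three distinct vertices. Consider states $\sigma_0,\sigma_1,\sigma_2$ on the pairs $(u,v)$, $(u,w)$, $(w,v)$. Their \emph{opposite corners} are $w,v,u$, respectively. Let $R_0$ be the set $L$ of $\sigma_0$, and let $R_1,R_2$ be the sets $R$ of $\sigma_1,\sigma_2$. The three states form a \emph{triangle} if $(R_0,R_1,R_2)$ is a partition of $V\setminus S$. In a triangle, a listed edge either occurs in exactly two lists, or it occurs in one list and is incident to the opposite corner. The \emph{pattern} of the triangle records
\begin{itemize}
\item for each state, the length of its list, its function $\chi$, and which entries have equal tails;
\item the matching on list positions that pairs the two occurrences of an edge; and
\item for each representative of $G-S$, the index $i$ of the set $R_i$ that contains it.
\end{itemize}
For each $S$ there are $2^{O(k\log k)}$ possible patterns.

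\begin{lemma}\label{lem:pattern}
Let $\sigma_0,\sigma_1,\sigma_2$ form a triangle, and let $\pi_1,\pi_2$ be realizations of $\sigma_1,\sigma_2$. Whether their concatenation at $w$ realizes $\sigma_0$ can be decided in time $k^{O(1)}$, knowing only the pattern and whether $uv\in E$.
\end{lemma}

\begin{proof}
Let $E_i$ be the set of inner edges of $\sigma_i$. Let $F$ consist of all listed edges and of $uv$, if this is an edge. Every edge with an end in $R_1\cup R_2\cup\{w\}$ lies in exactly one of $E_1,E_2,F$. Also, $E_0=E_1\cup E_2\cup F'$, where $F'$ contains the edges of $F$ with no end in~$R_0$.

Regard $R_0$ as a single point after $v$. Then the pattern determines the order of all ends of edges of $F$, including coincidences. This decides (P1). It also determines which edges of $F$ cross a given edge of~$F'$.

For an end $x\notin R_0$ of an edge of $F$, let $d(x)$ count the edges of $E_1\cup E_2$ that pass over~$x$. This number is $0$ if $x\in S$, and otherwise it is a recorded value of $\chi$. Adding the edges of $F'$ that pass over $x$ decides (P2). The edges of $E_1\cup E_2$ satisfy (P3) already. An edge $xy\in F'$ passes over $w$, so it crosses exactly $d(x)+d(y)$ edges of $E_1\cup E_2$. Its other crossings are with~$F$. This decides (P3).
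\end{proof}

We call a pattern \emph{good} for $S$ if it passes this test. A state is \emph{derivable} if it has $R=\emptyset$, or if it is the state $\sigma_0$ of a triangle with a good pattern in which $\sigma_1$ and $\sigma_2$ are derivable. A derivation of a full state is a binary tree with $n-1$ leaves.

\begin{lemma}\label{lem:derive}
$G$ is outer $k$-planar if and only if some full state is derivable.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{lem:pattern}, every derivable state has a realization. A realization of a full state is an outer $k$-planar drawing.

Conversely, take an outer $k$-planar drawing $(v_1,\dots,v_n)$ and the triangulation of Lemma~\ref{lem:known}(c). Each side or diagonal $v_iv_j$ with $i<j$ defines a state realized by $(v_i,\dots,v_j)$. Its values of $\chi$ are at most $k$, because an inner edge that passes over the tail of a listed arc crosses that arc. Each face of the triangulation yields a triangle, whose pattern is good by Lemma~\ref{lem:pattern}. By induction on $j-i$, all these states are derivable, including the full state on $(v_1,v_n)$.
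\end{proof}

Fix $S$ and a pattern $P$. A state \emph{fits side $i$} if it is on the pair required for $\sigma_i$ and the following conditions hold. The set $R_i$ avoids the opposite corner and contains exactly the representatives that $P$ assigns to~$i$. The list length, $\chi$, and the equalities between tails are as in~$P$. An entry is unmatched in $P$ if and only if it is incident to the opposite corner.

For such a state and $j\ne i$, let $Y^i_j$ be the sequence of its entries that $P$ matches to list~$j$, taken in a fixed order of the matched pairs. We orient these edges to leave $R_i$ if $i<j$, and to enter $R_i$ if $i>j$.

\begin{lemma}\label{lem:glue}
Three states form a triangle on $S$ with pattern $P$ if and only if they fit their sides and $Y^i_j=Y^j_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $\phi(x)$ count the sets $R_i$ that contain~$x$. The two sequences of side $i$ list each edge of $G-S$ with exactly one end in $R_i$ once, and no other edge. For an arc $(x,y)$ of $G-S$, let $m^i_j$ be the number of its occurrences in $Y^i_j$ minus the number of occurrences of $(y,x)$. Then
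\[
\phi(x)-\phi(y)=\sum_{i<j}(m^i_j-m^j_i)=0 .
\]
So $\phi$ is constant on each component of $G-S$. It equals $1$ on the representatives, and hence the states form a triangle. The matching of $P$ pairs equal edges and covers all entries that occur twice. Thus the pattern of the triangle is~$P$.
\end{proof}

The algorithm marks the states with $R=\emptyset$ and then runs for $n$ rounds. In each round, it builds two Boolean matrices $A$ and $B$ for every $S$ and every good pattern~$P$. It sets $A[Y^1_0,Y^1_2]=1$ for each marked state that fits side~$1$, and $B[Y^2_1,Y^2_0]=1$ for each marked state that fits side~$2$. Then it marks every state that fits side~$0$ and has $(AB)[Y^0_1,Y^0_2]=1$. By Lemma~\ref{lem:glue}, only derivable states get marked, and a derivable state is marked after at most $|R|$ rounds.

The dimensions of a product are $\mu^a,\mu^b,\mu^c$, where any two of $a,b,c$ sum to at most~$k$. Let $c$ be the smallest, so $c\le k/2$. Cutting the matrices into square blocks of size $\mu^c$, we multiply them in time
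\[
O\bigl(\mu^{a+b-2c}\mu^{(\omega+\eps)c}\bigr)\le O\bigl(\mu^{k+(\omega+\eps-2)k/2}\bigr)=O\bigl(\mu^{(\omega+\eps)k/2}\bigr).
\]
We precompute all states and representatives in time $2^{O(k\log k)}n^{k+3}$. Scanning the states for one product then takes time $2^{O(k\log k)}\mu^k$. There are $2^{O(k\log k)}n^4$ products in total. This proves Theorem~\ref{thm:alg}.

\begin{corollary}\label{cor:member}
\OkP\ is in \XALP.
\end{corollary}

\begin{proof}
Undirected connectivity can be decided in logarithmic space~\cite{Reingold}. Hence we can recompute biconnected components, representatives, and the set $R$ of a code whenever they are needed. An alternating machine branches universally over the biconnected components and guesses the code of a full state. As long as $R\neq\emptyset$, it guesses two more codes, checks that they complete a triangle with a good pattern, and branches universally to these two states. It uses space $f(k)\log n$. Since a derivation has $O(n)$ nodes, the computation tree has size $f(k)n^{O(1)}$.
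\end{proof}

\subsection{A Reduction to Network Satisfiability}\label{sec:tonet}

\begin{theorem}\label{thm:tonet}
For every fixed $\eps>0$, \OkP\ can be solved in time $f(k)n^{(\beta+\eps)k+O(1)}$, where the hidden constant depends only on $\eps$.
\end{theorem}

It suffices to construct, in time $f(k)n^{O(1)}$, an equivalent network with a carving decomposition of width $(k+O(1))\log n+f(k)$. The shape of the derivation is unknown, so we use a universal tree. Such trees are known~\cite{Universal}; we include a short construction.

All trees here are rooted, and each inner node has two unordered children. A tree $T$ \emph{embeds} in $U$ if it arises from a union of root-to-leaf paths of $U$ by suppressing the nodes with one child.

\begin{lemma}\label{lem:universal}
In polynomial time, one can construct a tree $U$ in which every tree with at most $n$ leaves embeds.
\end{lemma}

\begin{proof}
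We use trees with one marked leaf. Let $X[Y]$ arise by replacing the marked leaf of $X$ with~$Y$. Let $\langle X,Y\rangle$ have a new root with subtrees $X$ and $Y$, keeping only the mark of~$X$. Let $U_0$ be a single node, and let
\[
U_{j+1}=U_j\bigl[\langle U_j,U_j'\rangle\bigr],\qquad\text{where } U_j'=U_j[\langle U_j,U_j\rangle].
\]
Then $U_j$ has $O(5^j)$ nodes. We claim that every $T$ with fewer than $2^j$ unmarked leaves embeds in $U_j$, mark onto mark. This is trivial for a single node.

Let $T$ have at least one and fewer than $2^{j+1}$ unmarked leaves. Among the subtrees hanging off the path to the mark, let $Z$ be a median, weighted by numbers of leaves. Then $T=X[\langle Y,Z\rangle]$, where $X$ and $Y$ embed in $U_j$ by induction. If $Z$ has at most $2^j$ leaves, then it embeds in $U_j$ and hence in $U'_j$. Otherwise, split $Z$ at a lowest node with more than $2^j$ leaves below it. This gives $Z=X'[\langle Z_1,Z_2\rangle]$, where all three parts embed in~$U_j$. So $Z$ again embeds in $U'_j$, and the claim follows. We take $U=U_{\lceil\log n\rceil}$.
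\end{proof}

By Lemmas~\ref{lem:derive} and~\ref{lem:universal}, $G$ is outer $k$-planar if and only if we can label each node of $U$ by a state or a blank as follows. The root has a full state. Each non-blank leaf has $R=\emptyset$. Each non-blank inner node has the same state as one of its children, or forms a triangle with a good pattern with its children, in some order.

Call an inner node with its two children a \emph{family}. The condition for a family can be certified by a common \emph{header} of $O(\log n+k\log k)$ bits and, for each two members, a shared sequence of arcs. Each member performs a \emph{private test} on its label and the header. The header also tells it which entries of its list, in which order and orientation, must form its two sequences. These have at most $k$ arcs in total. For a triangle, the header contains $S$, $P$, and the order of the children, and we use Lemma~\ref{lem:glue}. For two equal states, it contains the code without the list, and the list is their shared sequence. For a blank parent, the header just says so. Sequences that are not needed are empty.

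We join each two members of a family by a \emph{bus} of wires that holds a header and $p=\lceil k/2\rceil$ arcs. At most one of the three sequences has a length $a>p$. If so, its last $a-p$ arcs are \emph{relayed}: they are written on both other buses, and the third member checks that the two copies agree. They fit there because $(k-a)+(a-p)\le p$.

Each node of $U$ gets a program without pushes and pops. It starts with the buses to its parent and sibling in memory, and ends with the buses to its children in memory.
\begin{enumerate}
\item Check that the two headers agree and that the two copies of any arcs relayed by this node agree. Discard those arcs.
\item Move the remaining arcs to their list positions and guess the rest of the label. Check that it is a blank or the code of a state, and perform the private test.
\item Guess the header of the family below and perform the private test for it.
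\item Move the required arcs to their bus positions, discarding the others. Guess any arcs to be relayed, and write them and the header on both buses.
\end{enumerate}
The root and the leaves omit the parts that concern a missing family and test their own condition instead.

An arc takes $\log n+O(\log k)$ bits. Arcs are moved in place, so the program holds only $k+O(1)$ of them at any time. As in Corollary~\ref{cor:member}, each test is done by a deterministic machine that reads $G$ and the cells and has work space $O(\log n)+f(k)$. For the given $G$, such a machine has $f(k)n^{O(1)}$ configurations, and each of them determines the next cell to be read. We store the current configuration in extra cells and simulate a step by a case distinction over all configurations. Hence each program has $f(k)n^{O(1)}$ instructions and $s=(k+O(1))\log n+f(k)$ cells.

To turn a program into a network, we represent each cell by a wire that runs along the program. A guess interrupts the wire by two unconstrained vertices of degree~$1$. An assertion is a vertex attached to its wires through equality constraints. In program order, every cut of this network has at most $s+O(1)$ edges. We connect the programs by their buses.

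Finally, we subdivide the edge above each node of $U$ (adding such an edge at the root) and attach the vertices of its program as leaves, in program order from top to bottom. Each resulting cut consists of the edges at one vertex, of a cut of one program, or of two buses. After removing superfluous tree nodes, we have a carving decomposition of width $s+O(1)$. This proves Theorem~\ref{thm:tonet}.

\section{Recognizing Outer $k$-Planar Graphs -- Lower Bounds}

All our lower bounds follow from one reduction. It stores a number in a long path, namely in how much of the path is drawn inside the gadget at either end. Between the two gadgets, the path is only one edge thick. In this way, each permitted crossing carries about $\log n$ bits.

\subsection{Simulating Stack Programs}

\begin{theorem}\label{thm:sim}
There is an integer $c$ with the following property. Given a stack program $\Pi$ with $s$ cells and $t$ instructions, and integers $q\ge1$ and $k\ge2q+c$, one can construct a graph that is outer $k$-planar if and only if $\Pi$ is satisfiable. The construction takes time $2^{s/q}(s+t+k)^{O(1)}$ and space $O(s/q+\log(s+t+k))$.
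\end{theorem}

\paragraph{From programs to words.}
Let $b=\lceil s/q\rceil$. We pad the memory to $qb$ cells and divide it into $q$ \emph{registers} of $b$ cells. We add a guess for every cell at the beginning and at the end of $\Pi$, and let $t$ denote the new length. Let $H$ be the multigraph with \emph{nodes} $1,\dots,t$ and the following edges, which we call \emph{channels}.
\begin{itemize}
\item For each register, a \emph{register channel} joins each instruction that mentions the register to the next such instruction.
\item A \emph{stack channel} joins each push to the matching pop.
\item A \emph{balance channel} joins $v$ to $v+1$ for each $v<t$.
\end{itemize}
Each node $v$ has degree $d_v\le8$, and at most $q$ register channels pass over it.

Let $M=3t2^b$. We give each channel $e$ a value $y_e\in\{-M,\dots,M\}$. The bits of $y_e\bmod2^b$ stand for the contents of the register; for a stack channel, the lowest bit stands for the pushed bit. Correct execution of instruction $v$ is expressed by $O(b)$ clauses on bits of the channels at~$v$. They say that unwritten cells keep their values, that the assertion holds, and that the pushed or popped bit equals the value of its cell. So $\Pi$ is satisfiable if and only if some $y$ satisfies the clauses of all nodes. We number these clauses $2,\dots,z$, where $z=O(tb)$.

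For a channel $e=uv$ with $u<v$, put $x_{u,e}=M+y_e$ and $x_{v,e}=M-y_e$. If $\Pi$ is satisfiable, then we can choose a satisfying $y$ with
\begin{equation}\label{eq:balance}
\sum_{e\ni v}x_{v,e}=d_vM\qquad\text{for every node }v.
\end{equation}
Indeed, give the at most $3t$ register and stack channels values in $\{0,\dots,2^b-1\}$. Then choose the value of each balance channel so that, for every $v$, the values of the channels leaving $[v]$ sum to zero.

We will give each channel $e$ a word $W_e$ over $\{1,2,3\}$, and each node $v$ a sequence of $\ell_v$ \emph{steps} with \emph{capacities}. A \emph{selection} picks $\ell_u+\ell_v$ distinct positions in $W_e$, for each $e=uv$ with $u<v$. For $i\le\ell_u$, the $i$-th selected letter from the left is \emph{shown} to $u$ in step~$i$. For $i\le\ell_v$, the $i$-th selected letter from the right is shown to $v$ in step~$i$. The selection is \emph{valid} if, for every node and step, the letters shown sum to at most the capacity.

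A \emph{segment} is a palindrome of length $4z$: a word in $\{2,3\}^z$, then $2z$ letters~$2$, then the reverse of the first word. The word $W_e$ of $e=uv$ has $(d_u+d_v+2)M+2$ letters~$1$, with one segment between consecutive ones and one segment at each end. For $j\in[z]$, the $j$-th letter of a segment is $3$, except in the following case, where it is~$2$:
\begin{quote}
Clause $j$ belongs to an end $v'$ of $e$, the segment is the $(d_{v'}M+1+x)$-th one counted from the end of $v'$ for some $0\le x\le2M$, and the value $y_e$ given by $x_{v',e}=x$ satisfies a literal of the clause on a bit of~$e$.
\end{quote}
In particular, every segment begins with a~$3$.

The steps of $v$ form $d_vM$ \emph{pump rounds} followed by one \emph{test round}. Each round has $4z+1$ steps, the last of which has capacity $d_v$. The first step of a pump round has capacity $3d_v-1$. So does step $j$ of the test round, for each clause $j$ of~$v$. All other steps have capacity~$3d_v$.

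\begin{lemma}\label{lem:words}
There is a valid selection if and only if $\Pi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $y$ satisfy all clauses and~\eqref{eq:balance}. We distribute the pump rounds of $v$ among its channels, giving $x_{v,e}$ of them to~$e$. In these rounds, $e$ shows $4z$ letters $2$ from its next two segments and then the following~$1$. In any other round, it shows its next segment and the following~$1$. Since $x_{u,e}+x_{v,e}=2M$, the two ends use disjoint parts of~$W_e$. In the first step of a pump round, some channel shows a~$2$. In the test round, $e$ shows its segment number $d_vM+1+x_{v,e}$, so some channel shows a $2$ for each clause of~$v$. Hence the selection is valid.

Conversely, take a valid selection. At the end of each round, every channel shows a~$1$. Consider the part of $W_e$ that runs from the end of $v$ to the last letter shown to~$v$. Call a $1$ in this part \emph{extra} if it is not shown at the end of a round, and let $x_{v,e}$ count the extra letters. Counting all ones in $W_e$ gives $x_{u,e}+x_{v,e}\le2M$.

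If a channel meets no extra letter during a round, then it shows exactly one whole segment, which begins with a~$3$. In a pump round, this cannot happen for all channels. So the pump rounds contain at least $\sum_vd_vM=2M|E(H)|$ extra letters. It follows that $x_{u,e}+x_{v,e}=2M$ for every channel and that the test rounds contain no extra letters. Thus the numbers $x_{v,e}$ define values $y_e$, and $e$ shows segment number $d_vM+1+x_{v,e}$ in the test round of~$v$. The capacities of that round imply that $y$ satisfies all clauses of~$v$.
\end{proof}

We need some spare letters $1$ to route the paths between the gadgets. To this end, we \emph{stretch} the instance. We repeat every letter and every step $2t+1$ times, except that the last step of each node is repeated only $t+1$ times.

\begin{lemma}\label{lem:stretch}
Stretching does not change whether a valid selection exists. If one exists, then the stretched instance has one such that, in each word, the part between the letters shown to its two ends begins and ends with disjoint runs of $t$ letters~$1$.
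\end{lemma}

\begin{proof}
Given a valid selection of the original instance, select all copies of each selected letter, but only the first $t+1$ copies of the last letter shown to a node, in its reading direction. That letter is a $1$, so the selection is as claimed.

Conversely, take a valid selection of the stretched instance and keep only the letters shown in the first copy of each step. Any two kept positions of a word have at least $2t$ selected positions between them. This also holds for the two innermost ones, where each end contributes~$t$. Hence the kept positions are copies of distinct original positions, and these form a valid selection.
\end{proof}

From now on, $W_e$, $\ell_v$, and the capacities $\gamma_{v,1},\dots,\gamma_{v,\ell_v}$ refer to the stretched instance. All capacities are at most $24$, and the last capacity of each node is at most~$8$.

\paragraph{From words to graphs.}
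Let $r=\lfloor\sqrt k\rfloor-1$, $\rho=k-r^2$, and $h=\lfloor k/4\rfloor+1$. Then $\rho=O(\sqrt k)$ and $4h>k$. We choose $c$ so large that $24\le2r+1\le\rho\le h$. The idea of combining cliques that cannot be entered with a common apex is taken from the \XNLP-hardness proof in~\cite{KOW}.

For each node $v$, the graph $G$ has a \emph{corridor}. It contains an \emph{apex} $a_v$ and disjoint \emph{bricks} $B_0,\dots,B_{\ell_v+1}$. A brick has vertices $b_1,\dots,b_{2r+1}$ and forms a clique together with~$a_v$. We call $b_1$ and $b_{2r+1}$ its \emph{first} and \emph{last} vertex. We add the following paths, all of which have new inner vertices.
\begin{itemize}
\item \emph{Ties.} In each brick, each of $b_1$ and $b_{2r+1}$ is joined to $a_v$ by $h$ paths of length~$2$. Each of $b_2$ and $b_{2r}$ is joined to $a_v$ by $\rho$ such paths.
\item \emph{Links.} For $0\le i\le\ell_v$, there are $\rho+1$ paths of length~$2$ from the last vertex of $B_i$ to the first vertex of $B_{i+1}$.
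\item \emph{Bypasses.} For $i\in[\ell_v]$, there are $\rho-\gamma_{v,i}$ paths of length~$3$ from the last vertex of $B_{i-1}$ to the first vertex of $B_{i+1}$.
\item \emph{Anchors.} Call the last vertex of $B_{\ell_v+1}$ the \emph{hub} of $v$. For $v<t$, nine paths of length~$3$ join the hubs of $v$ and $v+1$.
\item \emph{Tracks.} For each channel $e=uv$ with $u<v$, a path $p_0p_1\dots p_{|W_e|}$ leads from the last vertex of $B_0$ in corridor $u$ to the last vertex of $B_0$ in corridor~$v$. If the $j$-th letter of $W_e$ is $\lambda$, then $\lambda-1$ further paths of length~$2$ join $p_{j-1}$ and~$p_j$.
\end{itemize}
The graph $G$ has size $O(kt^4b2^b)$. Every letter and capacity can be computed from its index by arithmetic and by scanning $\Pi$ with a few counters. This gives the time and space bounds of Theorem~\ref{thm:sim}.

\begin{lemma}\label{lem:sound}
If $G$ is outer $k$-planar, then there is a valid selection.
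\end{lemma}

\begin{proof}
Fix an outer $k$-planar drawing and a node $v$, and cut the circle at~$a_v$. Let $B$ be a brick of $v$, and let $x_1,\dots,x_{2r+1}$ be its vertices in the order of the drawing. We first show:
\begin{quote}
$(*)$ If a vertex $x$ has a path to $a_v$ that avoids $B$ and the inner vertices of its ties, then $x$ does not lie between $x_1$ and $x_{2r+1}$.
\end{quote}
Each of the edges $x_1x_{r+2}$ and $x_rx_{2r+1}$ crosses $r^2$ edges of the clique on $B\cup\{a_v\}$. Every vertex between $x_1$ and $x_{2r+1}$ is passed over by at least one of these two edges. At least two of the four vertices of $B$ with ties differ from $x_1$ and $x_{2r+1}$. So at least $2\rho$ ties cross one of the two edges. The path from $x$ would bring their total number of crossings to at least $2r^2+2\rho+1>2k$. This proves $(*)$.

By $(*)$, the bricks of $v$ span disjoint intervals. Call the edge $a_vx_{r+1}$ the \emph{gate} of~$B$. It crosses $r^2$ edges of its clique, so it has at most $\rho$ other crossings. Hence the links prevent any brick of $v$ from lying between $B_i$ and $B_{i+1}$. The bricks therefore appear in the order of their indices or in the reverse order.

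For $i\in[\ell_v]$, let $g_{v,i}$ be the gate of $B_i$, and let $I_{v,i}$ be the open side of $g_{v,i}$ that contains~$B_0$. Then $I_{v,1}\subset\dots\subset I_{v,\ell_v}$. The $\rho-\gamma_{v,i}$ bypasses of $B_i$ cross $g_{v,i}$. Apart from these and its own clique, $g_{v,i}$ thus has at most $\gamma_{v,i}$ crossings.

The last gate $g_{v,\ell_v}$ has at most eight such crossings. Because of the anchors, all hubs lie on the same side of it, namely outside $I_{v,\ell_v}$. A clique of another corridor cannot have vertices on both sides, since this would cause at least $2r+1>8$ crossings. The cliques of a corridor share its apex, and one of them contains its hub. So all apices and bricks of other corridors lie outside $I_{v,\ell_v}$. For $u\ne v$, this means that each of the two last gates has both ends on the far side of the other. Hence $I_{u,\ell_u}\cap I_{v,\ell_v}=\emptyset$.

Now consider the track of $e=uv$ with $u<v$. Suppose that $p_{j-1}p_j$ crosses a gate $g_{u,i}$ or $g_{v,i}$. Both $p_{j-1}$ and $p_j$ reach the apex of that gate along the track and through~$B_0$. By $(*)$, the edge separates the entire brick from its apex, so it crosses at least $2h$ ties of this brick. As $4h>k$, no edge $p_{j-1}p_j$ crosses two of these gates.

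For $i\in[\ell_u]$, select the position at which the track first leaves $I_{u,i}$. For $i\in[\ell_v]$, select the position at which it last enters $I_{v,i}$. These positions are distinct. They occur in the required order, because the sets of each node are nested and the sets of $u$ are disjoint from those of~$v$. A letter $\lambda$ shown to a node in step $i$ yields $\lambda$ edge-disjoint paths across its $i$-th gate. Hence the selection is valid.
\end{proof}

\begin{lemma}\label{lem:complete}
If there is a valid selection and $c$ is large enough, then $G$ is outer $k$-planar.
\end{lemma}

\begin{proof}
Take the selection of Lemma~\ref{lem:stretch}. We order each brick as $b_1,\dots,b_{2r+1}$. The inner vertices of its ties go immediately before $b_1$, immediately before $b_2$, immediately after $b_{2r}$, and immediately after $b_{2r+1}$, respectively. With these vertices included, we arrange corridor $v$ as
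\[
a_v,\ B_0,\ \text{gap }0,\ B_1,\ \text{gap }1,\ \dots,\ \text{gap }\ell_v,\ B_{\ell_v+1},
\]
and follow it by an interval called \emph{port}~$v$. We concatenate these orders for $v=1,\dots,t$. Each link and bypass gets one inner vertex in each gap between its ends. Each anchor from $v$ to $v+1$ gets one inner vertex in each of the two ports.

Consider the track of $e=uv$ with $u<v$. Starting at $p_0$, we put its inner vertices into gap~$0$ of $u$ and move on to the next gap with each letter shown to~$u$. From the last gap, one spare letter $1$ leads to port~$u$. If $e$ is a stack channel, the next spare letter leads directly to port~$v$; we call its edge a \emph{jump}. Otherwise, the next $v-u\le t-1$ spare letters lead to the ports $u+1,\dots,v$ in turn. From the other end, we likewise lead the track through corridor $v$ to port~$v$. All its remaining vertices go into port~$v$.

The vertices $p_j$ of a track within one gap or port form a subpath. We draw it as a contiguous \emph{piece}, in path order, with the inner vertices of the parallel paths between their ends. Any parallel path that is left has an end in a gap, and we put its inner vertex into that gap, outside all pieces. In port $v$, the at most $q$ vertices of tracks that merely pass through come last. The rest of the port is its \emph{own part}.

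An edge within a piece has at most one crossing. Call all other edges of links, bypasses, anchors, tracks, and parallel paths \emph{loose}. Each brick and gap is incident to $O(\rho)$ loose edges, and the own part of each port to $O(1)$. We bound the crossings of the remaining edges by type.

\emph{Edges from an apex to a brick.} Such an edge crosses at most $r^2$ clique edges, and the loose edges from its corridor that pass over the brick. For $B_i$ with $i\in[\ell_v]$, there are at most $(\rho-\gamma_{v,i})+\gamma_{v,i}$ of the latter, as the selection is valid. For $B_0$ and $B_{\ell_v+1}$, there are at most eight. The total is at most $r^2+\rho=k$.

\emph{Edges within a brick.} Such an edge crosses at most $r^2$ clique edges. It also crosses $\rho$ ties if it is incident to $b_1$, and $\rho$ ties if it is incident to $b_{2r+1}$, and nothing else. Only $b_1b_{2r+1}$ is incident to both, and it has just $2r-1+2\rho=O(\sqrt k)$ crossings.

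\emph{Tie edges.} Such an edge crosses fewer than $h$ tie edges, at most $2r$ clique edges, and $O(\rho)$ loose edges. The total is $k/4+O(\sqrt k)$.

\emph{Loose edges with an end in a corridor.} Such an edge passes over at most one brick. It crosses at most $2r+1$ clique edges and $O(\rho)$ loose edges. It also crosses once each of the $2h+2\rho$ ties of that brick, and at most $h$ ties at a brick vertex where it ends. The total is at most $3k/4+O(\sqrt k)$.

\emph{Edges between two ports.} Let $xy$ be such an edge. Every edge that crosses it passes over $x$ or~$y$. Apart from jumps, the edges passing over $x$ are at most one edge of each track that passes through its port, and $O(1)$ loose edges at the own part. The same holds for~$y$. Since pushes and pops are properly nested, a jump can cross $xy$ only if it ends in one of the two ports, and there are at most two such jumps. The total is $2q+O(1)$.

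For $k\ge2q+c$ with a sufficiently large constant $c$, all these bounds are at most~$k$.
\end{proof}

Lemmas~\ref{lem:words}--\ref{lem:complete} together prove Theorem~\ref{thm:sim}.

\subsection{XALP-Completeness}\label{sec:xalp}

We can now settle the conjecture of Kobayashi, Okada, and Wolff.

\begin{theorem}
\OkP\ is \XALP-complete with respect to $k$.
\end{theorem}

\begin{proof}
Membership is Corollary~\ref{cor:member}. For hardness, we use \textsc{Tree-Chained Multicolour Clique}. Its input consists of a binary tree $T$, an integer $\kappa$, and an $n$-vertex graph whose vertices are partitioned into sets $V_{x,j}$ with $x\in V(T)$ and $j\in[\kappa]$. The task is to choose a vertex from each set so that two chosen vertices are adjacent whenever their tree nodes are equal or adjacent. This problem is \XALP-complete with respect to~$\kappa$~\cite{XALP}.

We write a stack program with two banks of $\kappa\lceil\log n\rceil$ cells that follows a depth-first traversal of~$T$. The first bank holds the choice for the current node, beginning with a guessed and checked choice for the root. To visit a child, the program guesses the child's choice in the second bank and checks it, both by itself and against the first bank. Then it pushes the first bank and copies the second bank into it. On returning from the child, it pops into the first bank. Each check asserts one clause for every forbidden value or pair of values.

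The program is satisfiable if and only if the instance has a solution. It has $O(\kappa\log n)$ cells and can be written in logarithmic space. We apply Theorem~\ref{thm:sim} with $q=\kappa$ and $k=2\kappa+c$. As $s/q=O(\log n)$, this also takes logarithmic space.
\end{proof}

\subsection{The Optimal Exponent}\label{sec:exp}

\begin{theorem}\label{thm:exp}
Let $c$ be as in Theorem~\ref{thm:sim}. For every $k$, we have $\alpha_k\ge\beta(k-c-1)$, and
\[
\lim_{k\to\infty}\alpha_k/k=\beta .
\]
Under the CNF hypothesis, $k-c-1\le\alpha_k\le\omega k/2+4$ for every $k$.
\end{theorem}

Traversing a tree-shaped computation with a stack is a classical idea~\cite{Ruzzo}. We need a version that keeps only half of each cut in memory.

\begin{lemma}\label{lem:half}
Given a network with a carving decomposition of width $w$, one can construct in polynomial time a stack program with $w/2+O(1)$ cells that is satisfiable if and only if the network is.
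\end{lemma}

\begin{proof}
Let $p=\lceil w/2\rceil$. A \emph{split} of a tree node $x$ is a partition $(I,O)$ of $\partial_x$. It is \emph{small} if $|I|,|O|\le p$. A \emph{routine} for the split starts with values for $I$ in memory, may overwrite all cells, and leaves the stack as it found it. It can end with exactly those values for $O$ for which the joint assignment of $\partial_x$ extends to one that satisfies all vertices below~$x$. Since values can be moved between cells, we only count how many are held at a time.

Given a routine, we can move a variable $y$ to the other part of the split. If $y\in I$, we guess and push $y$, run the routine, and pop~$y$. If $y\in O$, we push the given value of $y$, run the routine, and pop to compare that value with the output. We can pass from any small split to any other by at most $w$ such moves. By alternating the two directions as long as both are needed, we keep both parts of size at most $p+1$. During a call, the calling routine keeps nothing in the cells. So the additional instructions use only $p+O(1)$ cells.

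It therefore suffices to construct, bottom-up, a routine for one small split of each node. At a leaf, we guess $O$ and assert the constraint. For a node $x$ with children $x'$ and $x''$, there are disjoint sets $A,B,C$ with
\[
\partial_{x'}=A\cup B,\qquad\partial_{x''}=B\cup C,\qquad\partial_x=A\cup C .
\]
If all three have size at most $p$, we run the routines for $(A,B)$ and $(B,C)$ in turn. This is a routine for $(A,C)$. Otherwise, exactly one of the sets has a size $a>p$. Let $J$ consist of $a-p$ of its elements. Each of the other two sets, together with $J$, has size at most $(w-a)+(a-p)\le p$. There are three cases.
\begin{itemize}
\item If $J\subseteq A$, run $(A\setminus J,B\cup J)$, push $J$, run $(B,C)$, and pop~$J$. This is a routine for $(A\setminus J,C\cup J)$.
\item If $J\subseteq C$, push $J$, run $(A,B)$, pop $J$, and run $(B\cup J,C\setminus J)$. This is a routine for $(A\cup J,C\setminus J)$.
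\item If $J\subseteq B$, guess and push $J$, and run $(A\cup J,B\setminus J)$ and $(B\setminus J,C\cup J)$. Then pop the guessed values one by one and compare them with the output for~$J$. This is a routine for $(A,C)$.
\end{itemize}
All these splits are small. Each child is called once, so the total length is polynomial. The root has an empty cut, and its routine is the desired program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The lower bounds are trivial for $k\le c+1$. Fix $k\ge c+2$, let $q=\lfloor(k-c)/2\rfloor$, and let $\alpha>\alpha_k$. By Theorem~\ref{thm:sim}, satisfiability of stack programs can be decided in time $2^{\alpha s/q}(s+t)^{O(1)}$. By Lemma~\ref{lem:half}, \NetSat\ can then be solved in time $2^{\alpha w/(2q)}|\mathcal N|^{O(1)}$. Hence $\alpha\ge2q\beta\ge\beta(k-c-1)$. Together with Theorem~\ref{thm:tonet}, this gives the limit.

A CNF formula with $\nu$ variables is simulated by the following program with $\nu/2+O(1)$ cells. It guesses the first half of the variables and pushes, for each clause, a bit that tells whether this half satisfies it. Then it guesses the second half in the same cells. For each clause, in reverse order, it pops the bit and asserts that one of the halves satisfies the clause. So we can decide satisfiability of $\varphi$ in time $2^{\alpha\nu/(2q)}|\varphi|^{O(1)}$, and the CNF hypothesis gives $\alpha\ge2q\ge k-c-1$. The upper bound follows from Theorem~\ref{thm:alg}.
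\end{proof}

\section{Open Problems}\label{sec:open}

Several questions remain.
\begin{itemize}
\item Can \OkP\ be solved in time $f(k)n^{k+O(1)}$? By Theorem~\ref{thm:exp}, this would imply $\beta\le1$. Conversely, $\omega=2$ would give $\alpha_k\le k+4$.
\item Is $\alpha_k=\beta k+O(1)$? Our results prove this if $\beta=\omega/2$. In general, we only obtain an error term of $o(k)$.
\item Our lower bounds say nothing for small $k$. Can outer $2$-planar graphs be recognized in linear time?
\item For $2$-layer $k$-planar graphs, the algorithm of~\cite{KOW} has exponent $4k+O(1)$. What is the optimal coefficient? Our reduction does not carry over directly, because it hides the unused parts of a path on the boundary of the drawing.
\end{itemize}

\end{document}
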